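\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lm]{Definition}
\newtheorem{rmk}[lm]{Remark}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dl}{D_{\log}}
\newcommand{\Dp}{D_{\mathrm{par}}}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\gp}{\mathrm{gp}}
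\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator*{\colim}{colim}

\title{Categorical Logarithmic Hodge Theory\\ over an Arbitrary Base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Vaintrob attached to a toroidal pair in characteristic zero a category of almost quasicoherent sheaves on its infinite root stack, and stated that its Hochschild homology is log Hodge cohomology. We determine the Hochschild theory of this category for every morphism of fine saturated log schemes, in any characteristic and over the sphere spectrum, with no smoothness or flatness hypothesis. The Hochschild homology formed from the tensor structure is Rognes' log Hochschild homology. The trace of the identity, which is the usual Hochschild homology of a dualizable category, is the compactly supported version of it, and over the sphere this identification is cyclotomic. Thus Vaintrob's formula holds for the first invariant and fails for the second. We also compute Hochschild cohomology.

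For proper log smooth schemes over a log regular base, we then show that every additive invariant of the category is functorial for Fourier--Mukai kernels given only on the interior. Only toric resolution of singularities is used.
\end{abstract}

\section{Introduction}

\subsection{Goals of this paper}
Let $U$ be a smooth variety in characteristic zero with a toroidal partial compactification $X$. Vaintrob \cite{V} defines the \emph{log-coherent category} of this pair. One takes quasicoherent sheaves on the infinite root stack of \cite{TV} and passes to almost mathematics with respect to the ideal of the boundary. The main theorem of \cite{V} has two halves. The first identifies the Hochschild homology of this category with the log Hodge cohomology of $X$. The second identifies its periodic cyclic homology with the de Rham cohomology of $U$, which does not depend on $X$. Positive and mixed characteristic, as well as Hochschild cohomology, are left there for later work. Our goals are the following.
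\begin{enumerate}
\item Decide for which notion of Hochschild homology the theorem is true.
\item Prove the first half for all morphisms of fine saturated (fs) log schemes, and for topological Hochschild homology.
\item Extend the independence of $X$ in the second half from periodic cyclic homology to all additive invariants, over any log regular base.
\end{enumerate}

\subsection{Logarithmic Hodge theory}
All log schemes are fs, quasicompact and quasiseparated. In Section \ref{sec:cat} we define the derived log-coherent category $\Dl(X)$ of any such $X$. It comes with a pullback $\pi^a\colon D(X)\to\Dl(X)$ from quasicoherent complexes, and a morphism $f$ has a direct image $f_!$. For toroidal $X$ it is the derived version of Vaintrob's category.

This category is usually not compactly generated, so its Hochschild homology needs a definition. The cyclic bar construction on countably generated objects, suggested in \cite[\S5]{V}, vanishes by the Eilenberg swindle. For a symmetric monoidal category $\C$ over $\C_0$ there are two natural replacements, which agree for $D(X)$. The first uses the tensor structure:
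\[
\HH^\otimes(\C/\C_0):=\End(\one_{L_{\C_0}\C}),\qquad L_{\C_0}\C:=\C\otimes_{\C\otimes_{\C_0}\C}\C .
\]
The second, $\HH(\C/\C_0)\in\C_0$, is the trace of the identity of $\C$ as a dualizable $\C_0$-module. It is the one that extends Hochschild homology as a localizing invariant \cite{E,HSS}. Both carry circle actions. We write $\HH^*(\C/\C_0)$ for the endomorphisms of the identity functor.

On the geometric side, let $\cH_{X/S}$ be the sheaf of log Hochschild chains of Rognes \cite{R}. For a morphism of log schemes it has a complete filtration with graded pieces $\wedge^q\mathbb{L}_{X/S}[q]$, where $\mathbb L$ is Gabber's log cotangent complex \cite{BLPO1}. Let $\J$ be the complex given on a chart $P$ by the interior ideal of $P$. If $X$ is log regular, $\J$ is the ideal of the reduced boundary. We call $f\colon X\to S$ \emph{vertical} if every local section of $M_X$ locally divides one coming from $M_S$. Semistable families are vertical.

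\begin{mainthm}\label{main}
Let $f\colon X\to S$ be any morphism of log schemes, and put $\C=\Dl(X)$ and $\C_0=\Dl(S)$. We also allow $S=\Spec\Sph$, with $\C_0=\Sp$.
\begin{enumerate}
\item $\HH^\otimes(\C/\C_0)\simeq R\Gamma(X,\cH_{X/S})$ as $E_\infty$-rings with circle action.
\item $\HH^*(\C/\C_0)\simeq R\Hom_X(\cH_{X/S},\oo_X)$ as spectra.
\item The $\C_0$-module $\C$ is dualizable, and $\HH(\C/\C_0)\simeq f_!\pi^a\cH_{X/S}$. If $f$ is vertical, the global sections of this object are $R\Gamma(X,\cH_{X/S})$, compatibly with circle actions. If $S$ has trivial log structure, this object is $Rf_*(\cH_{X/S}\otimes\J)$.
\item Over the sphere, $\THH(\Dl(X))\simeq\THH_c(X)$ as cyclotomic spectra, where $\THH_c$ is the compactly supported log $\THH$ of Section \ref{sec:logthh}.
\end{enumerate}
\end{mainthm}

In the setting of \cite{V} this reads as follows.

\begin{maincor}\label{charzero}
Let $X$ be log smooth over a field $k$ of characteristic zero, with interior $U$, and let $\C=\Dl(X)$. Then
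\begin{gather*}
\HH^\otimes_n(\C/k)\cong\bigoplus_{q-p=n}H^p(X,\Omega^q_{\log}),\qquad
\HH_n(\C/k)\cong\bigoplus_{q-p=n}H^p(X,\J\Omega^q_{\log}),\\
\HH^n(\C/k)\cong\bigoplus_{p+q=n}H^p(X,\wedge^qT_{\log}).
\end{gather*}
In the first two formulas Connes' operator is the de Rham differential. The periodic cyclic homology formed from $\HH^\otimes$ is the periodization of $H^*_{dR}(U)$. If $X$ is proper, the one formed from $\HH$ is the periodization of $H^*_{dR,c}(U)$.
\end{maincor}

So the theorem of \cite{V} is true for $\HH^\otimes$ and false for the trace. For $\mathbb G_m\subset\mathbb A^1$ we get $\HH_0=xk[x]$ and $\HH_1=k[x]\,dx$, so periodic cyclic homology vanishes. For $\mathbb G_m\subset\mathbb P^1$ we get $\HH^\otimes=k\oplus k[1]$ but $\HH=k\oplus k[-1]$. The last value agrees with Efimov's formula \cite{E} for the mirror category of sheaves on a circle.

We obtain the Frobenius from the category only on the compactly supported theory. We do not give a categorical construction of a Frobenius on $\HH^\otimes$.

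\subsection{Dependence on the interior}
Let $S$ be separated, noetherian and log regular. Write $U_X$ for the interior of $X$, the open set where the log structure is trivial. Let $\Corr_S$ be the category whose objects are the proper log smooth $X\to S$, with
\[
\Corr_S(X,Y)=K_0\left(\begin{array}{c}\text{perfect complexes on }U_X\times_{U_S}U_Y\\ \text{with support proper over }U_X\end{array}\right)
\]
and composition given by convolution. The morphisms involve only the interiors.

A colimit-preserving functor is \emph{strongly continuous} if its right adjoint preserves colimits. By an \emph{additive invariant} we mean a functor $\mathbb E$ from dualizable $\Dl(S)$-modules and strongly continuous linear functors to an additive $1$-category, such that $\mathbb E(\Phi)=\mathbb E(\Phi')+\mathbb E(\Phi'')$ for each cofibre sequence $\Phi'\to\Phi\to\Phi''$. Every localizing invariant gives one. Examples are $K$-theory, cyclotomic $\THH$ and $\HH(-/\Dl(S))$.

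\begin{mainthm}\label{interior}
For every additive invariant $\mathbb E$, the assignment $X\mapsto\mathbb E(\Dl(X))$ extends to an additive functor on $\Corr_S$. In particular $\mathbb E(\Dl(X))$ depends only on the $U_S$-scheme $U_X$, and is invariant under Fourier--Mukai equivalences of interiors whose kernel and inverse kernel have support proper over their sources.
\end{mainthm}

\begin{maincor}\label{dvr}
Let $R$ be a discrete valuation ring with fraction field $K$, let $S=\Spec R$ with its standard log structure, and let $X,Y$ be proper semistable $R$-schemes. A $K$-linear equivalence of dg categories $\Perf(X_K)\simeq\Perf(Y_K)$ induces an equivalence
\[
R\Gamma(X,\cH_{X/S})\simeq R\Gamma(Y,\cH_{Y/S})
\]
of complexes of $R$-modules with circle action.
\end{maincor}

\subsection{Earlier work}
The category is due to Vaintrob, and his use of $\Hom(\mathcal I,-)$ in \cite[\S5]{V} anticipates $\HH^\otimes$. He also stated invariance under toroidal modifications, which we reprove in the form we need. His method is toric mirror symmetry, for which complete proofs were given by Kuwagaki and Zhang \cite{KZ}. Zhang \cite{Z} computed localizing invariants of the torus-equivariant toric categories. We replace mirror symmetry by one lemma on convex sets.

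Invariants of the root stack itself were computed in \cite{SST}. They differ from log Hochschild homology, which can however be recovered $p$-adically by flat descent on the root stack \cite{BLMP}. Geometric log HKR theorems are in \cite{BLPO1,HHL}. The authors of \cite{HHL} ask whether their theory comes from any of the proposed log derived categories; Theorem \ref{main} answers this for Vaintrob's. Van der Horst and Lundemo \cite{vdHL} point to recent constructions of dualizable categories in the spirit of \cite{V}, by Scholze and in a work entitled \emph{Algebraic $K$-theory of log schemes via toric mirror symmetry}. We have not seen these two works, and they may overlap with parts of this paper.

The closest result to Theorem \ref{interior} is that of Gyenge, Hablicsek and Herr \cite{GHH}. They prove Fourier--Mukai functoriality of log Hochschild homology for smooth divisors in characteristic zero, with kernels given on a compactification. Independence of a projective normal crossings compactification was proved for log crystalline cohomology in \cite{AHI,P}. Independence of de Rham lattices from a semistable model was proved in \cite{CK} under torsion-freeness assumptions.

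\section{Preliminaries}

\subsection{Tensor categories}\label{sec:tensor}
We work with $\infty$-categories. Functors and tensor products are derived, and $\Hom$ is the mapping spectrum. A \emph{tensor category} is a commutative algebra in presentable stable categories. We call it \emph{rigid} if it is compactly generated and its compact objects are exactly the dualizable ones. The category $L_{\C_0}\C$ is the tensor $S^1\otimes\C$ in $\C_0$-algebras. The base point of the circle gives $e^*\colon\C\to L_{\C_0}\C$. We omit $\C_0$ when it is $\Sp$.

We use the following facts about a tensor functor $f^*\colon\R_0\to\R$ of rigid categories; see \cite[Ch.~1, \S9]{GR} and \cite{HSSS}. The right adjoint $f_*$ preserves colimits, satisfies the projection formula, and commutes with any base change of $\R_0$. Pushouts of rigid categories are rigid. A colimit-preserving right adjoint of an $\R_0$-linear functor is $\R_0$-linear. The module $\R$ is self-dual over $\R_0$, so its linear endofunctors are given by kernels in $\R\otimes_{\R_0}\R$. If $\Delta^*$ denotes the multiplication functor, then $F\otimes-$ has kernel $\Delta_*F$, a kernel $K$ has trace $f_*\Delta^*K$, and
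\begin{equation}\label{eq:selfint}
\Delta^*\Delta_*F\simeq F\otimes e_*\one .
\end{equation}
The resulting equivalence $\HH(\R/\R_0)\simeq f_*e_*\one$ respects circle actions. This is the categorified Riemann--Roch theorem of \cite{HSSS} applied to the unit module.

For tensor functors $\C_0\to\B\to\C$ we have $L_\B\C=L_{\C_0}\C\otimes_{L_{\C_0}\B}\B$. Call $\C_0\to\B$ \emph{unramified} if $L_{\C_0}\B\to\B$ is an equivalence. In that case
\begin{equation}\label{eq:unram}
L_{\C_0}\C\simeq L_\B\C .
\end{equation}
Localizations are unramified. So is $D(X)\to D(V)$ for $V\to X$ \'etale, and moreover $LD(V)=LD(X)\otimes_{D(X)}D(V)$ by \'etale base change for $\THH$ \cite{M}. Finally, $D(X)$-modules satisfy \'etale descent, and for them compact generation and compactness of objects are \'etale local \cite[Ch.~10]{SAG}.

\subsection{Almost local objects}
Let $I\to\one$ be a map in a tensor category $\R$ with $I\otimes I\simeq I$. As in \cite{GaRa,V}, let $\R^a\subset\R$ consist of the objects with $I\otimes F\simeq F$. It is a tensor category with unit $I$. The functor $I\otimes-\colon\R\to\R^a$ is right adjoint to the inclusion, and is the initial tensor functor inverting $I\to\one$. In particular $\R^a$ is a retract of $\R$ as an $\R$-module. If $\R$ is rigid, then $\R^a\to\R\to\Mod_{\one/I}(\R)$ is a short exact sequence of dualizable categories, and cyclotomic $\THH$ takes it to a fibre sequence \cite{E}.

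\subsection{Monoids}
A monoid $P$ is commutative, integral and saturated, and has an \emph{order unit}: an element $u$ such that each $p\in P$ divides a multiple of $u$. Finitely generated monoids have one. Put $G=P^\gp$, and let $C=P_\qq\subset G_\qq$ be the rational cone spanned by $P$. Then $P$ is the preimage of $C$ in $G$. The \emph{interior} of $C$ is $C^\circ=\bigcup_n(u/n+C)$, and $P^\circ$ is its preimage in $G$. A homomorphism is \emph{vertical} if it preserves order units.

Let $\Lambda_P$ be the set $G$, preordered by $a\le b$ if $b-a\in P$, viewed as a symmetric monoidal category. Let $\A_P$ be the category of presheaves of spectra on $\Lambda_P$, with representable objects $\oo(a)$. Equivalently, $\A_P$ is the category of $G$-graded $\Sph[P]$-modules. It is rigid, and tensor functors out of it are symmetric monoidal functors out of $\Lambda_P$. We write $F(a)=F\otimes\oo(a)$, and $t^p\colon F(-p)\to F$ for the map given by $p\in P$.

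The quotient $\Lambda_P\otimes_G*$ is the one-object category $BP$. Hence, with $\Sp^G$ denoting graded spectra,
\begin{equation}\label{eq:forget}
\Mod_{\Sph[P]}=\A_P\otimes_{\Sp^G}\Sp .
\end{equation}
All of this applies to the monoid $C$ as well. The object
\[
I=\Sph[C^\circ]=\colim_n\oo(-u/n)\in\A_C
\]
is idempotent. We put $\B_P=\B_C=\A_C^a$. For any $v\in C$ we have $I\otimes\colim_n\oo(-v/n)=I$, since $v$ is bounded by a multiple of $u$. So $\B_P$ is functorial for all homomorphisms. Vertical ones carry $I$ to $I$.

\subsection{Log Hochschild homology}\label{sec:logthh}
The cyclic nerve $B^\cy G$ is a disjoint union of copies of $BG$, indexed by the \emph{weight} $w=g_0+\dots+g_n\in G$. Let $B^\rep P$ and $B^\circ P$ be the unions of the components with $w\in P$ and $w\in P^\circ$. Both are preserved by the circle action, by the action of $B^\cy P$, and by the Frobenius maps, which multiply weights by primes. A \emph{pre-log ring} $(A,P)$ is an $E_\infty$-ring map $\Sph[P]\to A$. It has cyclotomic spectra
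\begin{align*}
\THH(A,P)&=\THH(A)\otimes_{\Sph[B^\cy P]}\Sph[B^\rep P],\\
\THH_c(A,P)&=\THH(A)\otimes_{\Sph[B^\cy P]}\Sph[B^\circ P].
\end{align*}
The first is Rognes' log $\THH$ \cite{R,BLPO2}. The second is functorial for vertical maps, and its underlying spectrum is $\THH(A,P)\otimes_{\Sph[P]}\Sph[P^\circ]$. The relative theory is
\[
\THH((A,P)/(B,Q))=\THH(A,P)\otimes_{\THH(B,Q)}B .
\]

Call an affine \'etale $V\to X$ \emph{small} if it has a chart by an fs monoid. An order unit of the chart is an order unit of $M(V)$, by quasicompactness. So restriction maps between small opens are vertical. The sheaf $\cH_{X/S}$ is obtained by \'etale hypersheafification from
\[
\THH\big((\oo(V),M(V))/(\oo(S'),M(S'))\big),
\]
where $V\to X$ and $S'\to S$ are small and $V$ lies over $S'$. For $S=\Spec\Sph$ the base is $(\Sph,0)$. Likewise $\THH_c(X)$ denotes the global sections of the hypersheafification of $\THH_c(\oo(V),M(V))$. We will see that on a small open both sheaves are computed by any chart. In particular they are connective on affines, with quasicoherent homotopy groups. Their Tate constructions are therefore hypersheaves, so the Frobenius passes to $\THH_c(X)$.

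\section{Log-coherent sheaves}\label{sec:cat}

\begin{defi}
For a pre-log ring $(A,P)$ put
\[
\Dp(A,P)=\Mod_A\otimes_{\A_P}\A_C,\qquad \Dl(A,P)=\Mod_A\otimes_{\A_P}\B_P=\Dp(A,P)^a .
\]
\end{defi}

If $G$ is torsion-free, $\Dp(A,P)$ is the category of $G_\qq/G$-graded modules over $A\otimes_{\Sph[P]}\Sph[C]$. For a chart of a log regular scheme this ring is discrete (see Section \ref{sec:kunneth}), and $I$ is a flat ideal in it. We then recover the derived categories of parabolic sheaves \cite{TV} and of log-coherent sheaves \cite{V}. In general we use the derived ring.

To glue, we use the universal property of the root stack. On a small $V$, let $\Lambda_V$ and $\Lambda_{V,\qq}$ be the \'etale sheaves of symmetric monoidal posets attached to $\overline M=M/\oo^\times$ and $\overline M_\qq$. The log structure gives a symmetric monoidal map of sheaves $\Lambda_V\to D(-)$. A \emph{root structure} on a $D(V)$-algebra $\E$ is a symmetric monoidal extension of $\Lambda_V\to\E\otimes_{D(V)}D(-)$ to $\Lambda_{V,\qq}$.

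\begin{lm}\label{lm:root}
For any chart $P$ of $V=\Spec A$, the algebra $\Dp(A,P)$ corepresents root structures.
\end{lm}
\begin{proof}
For $V'$ \'etale over $V$, let $P(V')$ be the localization of $P$ at the face of elements invertible on $V'$. Comparing stalks shows that $\Lambda_V$ and $\Lambda_{V,\qq}$ are the sheafifications of $\Lambda_{P(-)}$ and $\Lambda_{P(-)_\qq}$. The functor $\A_P\to\A_{P(V')}$ is the localization inverting $t^p$ for $p$ in that face. Its rational version inverts the $t^{p/n}$, and $t^{p/n}$ is invertible as soon as its tensor power $t^p$ is. So a root structure is the same as an extension of $\Lambda_P\to\E$ to $\Lambda_C$.
\end{proof}

Thus $\Dp(V):=\Dp(A,P)$ is independent of the chart and functorial in $V$. It commutes with strict base change. The universal root structure gives a natural tensor functor
\begin{equation}\label{eq:can}
\Dp(\oo(V),M(V))\to\Dp(V)
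\end{equation}
which preserves $I$. In particular $I$ does not depend on the chart. The same argument with localizations shows that, at a geometric point $x$,
\begin{equation}\label{eq:stalk}
\A_P\to\A_{M_x}\text{ is a localization, and }\Dl(\oo_x,P)\simeq\Dl(\oo_x,M_x).
\end{equation}

By descent we obtain a rigid $D(X)$-algebra $\Dp(X)$, with structure functor $\pi^*$ and an idempotent $I=I_X$. We define
\[
\Dl(X)=\Dp(X)^a,\qquad \pi^a=I\otimes\pi^*,\qquad \J=\pi_*I .
\]
For $f\colon X\to S$ we have $I_X\otimes f^*I_S=I_X$. So $f^a=I_X\otimes f^*$ is a tensor functor $\Dl(S)\to\Dl(X)$. By the projection formula, $f_*$ carries $\Dl(X)$ into $\Dl(S)$. We call its restriction $f_!$. It is compatible with composition and satisfies the projection formula. If $f$ is vertical, then $f^*I_S=I_X$ and $f_!$ is right adjoint to $f^a$.

\section{Toric results}

\subsection{Convexity}
\begin{lm}\label{lm:convex}
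Let $C\subset G_\qq$ be a cone with order unit $u$. Let $\Omega\subset G_\qq\times G_\qq$ be a convex set with the following properties.
\begin{enumerate}
\item If $(x,y)\in\Omega$ and $x\le x'\le y'\le y$, then $(x',y')\in\Omega$.
\item If $(x,y)\in\Omega$, then $(x-\epsilon u,y+\epsilon u)\in\Omega$ for all small rational $\epsilon>0$.
\end{enumerate}
Then the simplicial set $Y(\Omega)$ of chains $x_0\le\dots\le x_n$ with $(x_0,x_n)\in\Omega$ is empty or weakly contractible.
\end{lm}
\begin{proof}
Let $Y'$ be a finite simplicial subset and $z$ one of its vertices. Choose $\epsilon>0$ with $(x_0-\epsilon u,x_n+\epsilon u)\in\Omega$ for every simplex of $Y'$. Choose $N$ with $\pm(z-x)/N\le\epsilon u$ for every vertex $x$ of $Y'$. The maps $h_i(x)=x+\frac iN(z-x)$, for $0\le i\le N$, preserve the order. By convexity, $(h_i(x_0)-\epsilon u,\,h_i(x_n)+\epsilon u)\in\Omega$ for every simplex of $Y'$. We have
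\[
h_i\le h_i+\epsilon u\ge h_{i+1},
\]
and all three maps lie between $h_i-\epsilon u$ and $h_i+\epsilon u$. By property 1, the simplicial homotopies given by these two inequalities take values in $Y(\Omega)$. Hence the inclusion $h_0$ is homotopic to the constant map $h_N$.
\end{proof}

\begin{lm}\label{lm:pushout}
Let $C_1\leftarrow C_0\to C_2$ be maps of rational cones, spanning vector spaces $G_i$, such that $G_0\to G_1\oplus G_2$ is injective. Let $C_3$ be the image of $C_1\oplus C_2$ in $G_3=G_1\oplus_{G_0}G_2$. Then $\B_{C_1}\otimes_{\B_{C_0}}\B_{C_2}\simeq\B_{C_3}$.
\end{lm}
\begin{proof}
By injectivity, $G_3$ is the homotopy pushout. So $\A_{C_1}\otimes_{\A_{C_0}}\A_{C_2}$ is the category of $G_3$-graded modules over $R=\Sph[C_1]\otimes_{\Sph[C_0]}\Sph[C_2]$. The left side of the lemma is its almost category for $I_1\boxtimes I_2=\colim_n R(-(u_1+u_2)/n)$. As $u_1+u_2$ is an order unit of $C_3$, it suffices to show that $R\to\Sph[C_3]$ is an almost equivalence. This means that
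\[
\Sph[C_1^\circ]\otimes_{\Sph[C_0]}\Sph[C_2^\circ]\to\Sph[C_3^\circ]
\]
is an equivalence.

Fix a degree $v=v_1+v_2$ with $v_i\in G_i$. An $n$-simplex of the bar construction in this degree is uniquely of the form
\[
(v_1+x_0,\ x_1-x_0,\ \dots,\ x_n-x_{n-1},\ v_2-x_n),\qquad x_i\in G_0 .
\]
So the bar construction is $Y(\Omega)$ for $\Omega=\{(x,y): v_1+x\in C_1^\circ,\ v_2-y\in C_2^\circ\}$. It is nonempty exactly when $v\in C_1^\circ+C_2^\circ=C_3^\circ$. Lemma \ref{lm:convex} finishes the proof.
\end{proof}

The next statement is the reason that log forms appear. Its analogue for $\A_C$ is false.

\begin{prop}\label{prop:unram}
For every monoid $P$, the functor $\Sp\to\B_P$ is unramified.
\end{prop}
\begin{proof}
We have $\B_C\otimes\B_C=\B_{C\oplus C}$. Let $C'\subset G_\qq\oplus G_\qq$ be the preimage of $C$ under addition. The preorders $\Lambda_{C'}$ and $\Lambda_C$ are equivalent, so the multiplication of $\B_C$ is the functor $\B_{C\oplus C}\to\B_{C'}$. Lemma \ref{lm:pushout} with $C_0=C\oplus C$ and $C_1=C_2=C'$ gives $L\B_C=\B_{C'}=\B_C$.
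\end{proof}

\begin{prop}\label{prop:ff}
If $P$ is finitely generated, then $\pi^a\colon\Mod_A\to\Dl(A,P)$ is fully faithful. Hence so is $\pi^a\colon D(X)\to\Dl(X)$. On a chart, $\J=A\otimes_{\Sph[P]}\Sph[P^\circ]$.
\end{prop}
\begin{proof}
The right adjoint of $\A_P\to\A_C$ restricts degrees along $G\to G_\qq$. By base change,
\[
\pi_*\oo(a)=A\otimes_{\Sph[P]}\Sph[\{g\in G: g+a\in C\}] .
\]
This gives the formula for $\J$. The cone $C$ is cut out by finitely many inequalities $\lambda\ge0$ with $\lambda\colon G\to\zz$. Once $\lambda(u)<n$ for all of them, $g+u/n\in C$ is equivalent to $g\in P$. Thus $\pi_*\oo(u/n)=A$ for large $n$, and
\begin{align*}
\Hom(\pi^aE,\pi^aF)&=\Hom(I\otimes\pi^*E,\pi^*F)\\
&=\lim_n\Hom(E,F\otimes\pi_*\oo(u/n))=\Hom(E,F).\qedhere
\end{align*}
\end{proof}

\subsection{Products and modifications}\label{sec:kunneth}
This subsection is needed only for Theorem \ref{interior}. Log regular schemes are noetherian, and fibre products are taken in fs log schemes. We use three results.
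\begin{itemize}
\item A log smooth scheme over a log regular one is log regular \cite[\S8]{K}.
\item If $Q\to B$ is a chart of a log regular scheme, then $B\otimes_{\zz[Q]}\zz[T]$ is discrete for every ideal $T\subset Q$ \cite[\S6]{K}.
\item \'Etale locally, a log smooth map has an injective chart $Q\to P$ extending a given chart of the base, with $A$ smooth over the underived $B\otimes_{\zz[Q]}\zz[P]$ \cite[IV.3.3]{O}.
\end{itemize}
If $Q\to P$ is injective, then $P$ is a disjoint union of $Q$-sets, each a filtered union of copies of ideals of $Q$. So in the second statement $B\otimes_{\zz[Q]}\zz[P]$ is discrete as well.

\begin{prop}\label{prop:kunneth}
Let $f\colon W_1\to W_0$ and $g\colon W_2\to W_0$ be maps of log regular schemes, one of them log smooth. Let $W=W_1\times_{W_0}W_2$, with projections $g'$ and $f'$. Then
\[
\Dl(W_1)\otimes_{\Dl(W_0)}\Dl(W_2)\simeq\Dl(W),\qquad g^af_!\simeq f'_!\,g'^a .
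\]
\end{prop}
\begin{proof}
The first claim is symmetric and \'etale local. So assume $f$ is log smooth, and choose charts $(A,P)\leftarrow(B,Q)\to(B',Q')$ with $Q\to P$ as above. Let $P'$ be the saturated pushout. Its group is the homotopy pushout of the groups, and $Q'\to P'$ is injective. By \eqref{eq:forget} we have $\Dl(\Sph[P],P)=\B_P\otimes_{\Sp^G}\Sp$, and likewise for the other monoids. Lemma \ref{lm:pushout} therefore gives
\[
\Dl(\Sph[P],P)\otimes_{\Dl(\Sph[Q],Q)}\Dl(\Sph[Q'],Q')=\Dl(\Sph[P'],P').
\]
Extending scalars, the category we want is $\Dl(A\otimes_{A_0}A_0',P')$, where $A_0=B\otimes_{\zz[Q]}\zz[P]$ and $A_0'=B'\otimes_{\zz[Q']}\zz[P']$. These two rings are discrete and $A$ is flat over $A_0$. So $A\otimes_{A_0}A_0'$ is the coordinate ring of $W$.

For the second claim, consider $\phi^*\colon\Dp(W_1)\otimes_{\Dp(W_0)}\Dp(W_2)\to\Dp(W)$. It takes $I_1\boxtimes I_2$ to $I_W$. We have just shown that it is an equivalence on almost local objects, and its inverse there is $\phi_*$. For $F\in\Dl(W_1)$, rigid base change gives
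\[
g^af_!F=\mathrm{pr}_{2*}(F\boxtimes I_2)=\mathrm{pr}_{2*}\phi_*\phi^*(F\boxtimes I_2)=f'_!\,g'^aF.\qedhere
\]
\end{proof}

\begin{prop}[cf.\ \cite{V,KZ}]\label{prop:blowup}
If $b\colon W'\to W$ is a log blow-up of a log regular scheme, then $b^a$ and $b_!$ are inverse equivalences.
\end{prop}
\begin{proof}
Since $b$ is log \'etale and $W'\times_WW'=W'$, Proposition \ref{prop:kunneth} gives $b^ab_!\simeq\mathrm{id}$. As $b$ is vertical, it remains to check $b_*\oo=\oo$ in $\Dp(W)$. Locally $W'$ is covered by the spectra of the discrete rings $A\otimes_{\zz[P]}\zz[P_\sigma]$, for $\sigma$ in a subdivision of the dual cone. So $b_*\oo$ is obtained by base change from the \v Cech complex of the $\zz[(P_\sigma)_\qq]$. That complex is $\zz[P_\qq]$, by the vanishing theorem for proper toric subdivisions applied to each lattice in $G_\qq$.
\end{proof}

\section{Forms and Hochschild homology}

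\subsection{Loops}
\begin{lm}\label{lm:rep}
There is a natural $S^1$-equivariant equivalence $L_{\A_P}\Mod_A\simeq\Mod_{\THH(A,P)}$.
\end{lm}
\begin{proof}
We have $L\Mod_A=\Mod_{\THH(A)}$ and
\[
L_{\A_P}\Mod_A=L\Mod_A\otimes_{L\Mod_{\Sph[P]}}L_{\A_P}\Mod_{\Sph[P]} .
\]
So we may take $A=\Sph[P]$. Passing to presheaves preserves colimits of symmetric monoidal categories. We must therefore compute $\cL_P=S^1\otimes_{\Lambda_P}BP$, as a category under $S^1\otimes BP=B(B^\cy P)$.

Since $\Lambda_G$ is contractible, $\cL_G=B(B^\cy G)$. Collapsing the circle gives an equivariant square
\[
\begin{array}{ccc}\cL_P&\longrightarrow&\cL_G\\ \downarrow&&\downarrow\\ BP&\longrightarrow&BG.\end{array}
\]
Let $K$ be the connected groupoid $S^1\otimes_G*$. From $BP=\Lambda_P\otimes_G*$ we get $\cL_P=\Lambda_P\otimes_GK$. The base point of the circle factors $G\to K$ through $*$. Hence, forgetting the action, $\cL_P=BP\times K$, and compatibly $\cL_G=BG\times K$. So the square is cartesian, and $\cL_P$ has one object with endomorphisms $P\times_GB^\cy G=B^\rep P$.
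\end{proof}

\begin{prop}\label{prop:loop}
Let $(B,Q)\to(A,P)$ be a map of pre-log rings and $H=\THH((A,P)/(B,Q))$. There is a natural $S^1$-equivariant equivalence
\[
L_{\Dl(B,Q)}\Dl(A,P)\simeq\Mod_H\otimes_{\A_P}\B_P .
\]
In particular $e_*\one=\pi^aH$. If $P$ is finitely generated, then $H$ is the endomorphism ring of the unit.
\end{prop}
\begin{proof}
By Proposition \ref{prop:unram}, \eqref{eq:unram} and Lemma \ref{lm:rep},
\[
L\Dl(A,P)=L_{\B_P}(\Mod_A\otimes_{\A_P}\B_P)=\Mod_{\THH(A,P)}\otimes_{\A_P}\B_P .
\]
The same formula for $(B,Q)$ shows that $L\Dl(B,Q)\to\Dl(B,Q)$ is extension of scalars along $\THH(B,Q)\to B$. Base change along this functor gives the relative formula. The last sentence is Proposition \ref{prop:ff} for $(H,P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1--3]
Put $\R=\Dp(X)$ and $\R_0=\Dp(S)$. Since $\C$ and $\C_0$ are localizations of these, $L_{\C_0}\C=L_{\R_0}\R\otimes_\R\C$. So the algebra $e_*\one\in\C$ is $I$ tensored with the corresponding algebra in $\R$. By Section \ref{sec:tensor} it commutes with \'etale localization on $X$. By \eqref{eq:unram} it does not change if $S$ is replaced by an \'etale $S'\to S$ through which $X$ factors. By Proposition \ref{prop:loop} it lies locally in the image of the fully faithful functor $\pi^a$. Hence $e_*\one=\pi^a\E$ for a quasicoherent algebra $\E$, with
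\[
\E(V)=\HH^\otimes(\Dl(V)/\C_0).
\]

Given a chart $Q\to P$ of $V\to S'$, Proposition \ref{prop:loop} and \eqref{eq:can} give equivariant maps of $E_\infty$-rings
\[
\THH\big((\oo(V),P)/(\oo(S'),Q)\big)\to\THH\big((\oo(V),M(V))/(\oo(S'),M(S'))\big)\to\E(V).
\]
The second map is natural and does not involve the chart. The composite is an equivalence. The first map is an equivalence on stalks, by Lemma \ref{lm:rep}, \eqref{eq:stalk} and \eqref{eq:unram}. Thus the second map identifies $\cH_{X/S}$ with $\E$. This proves part 1, and also
\begin{equation}\label{eq:CH}
e_*\one\simeq\pi^a\cH_{X/S}\quad\text{in }\C .
\end{equation}

The $\R_0$-module $\C$ is a retract of $\R$, so it is dualizable. As $\C\otimes_{\R_0}\C_0=\C$, it is also dualizable over $\C_0$. Its endofunctors embed fully faithfully in those of $\R$, preserving traces, and the identity goes to $I\otimes-$, with kernel $\Delta_*I$. By \eqref{eq:selfint} and \eqref{eq:CH}, $\Delta^*\Delta_*I=\pi^a\cH_{X/S}$. Therefore
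\[
\HH^*(\C/\C_0)=\Hom(\Delta_*I,\Delta_*I)=\Hom(\pi^a\cH_{X/S},I)=\Hom_X(\cH_{X/S},\oo_X)
\]
by Proposition \ref{prop:ff}, and
\[
\HH(\C/\C_0)=f_*\Delta^*\Delta_*I=f_!\pi^a\cH_{X/S}.
\]
If $S$ has trivial log structure, the projection formula for $\pi$ turns this into $f_*(\cH_{X/S}\otimes\J)$. If $f$ is vertical, then $\C=\R\otimes_{\R_0}\C_0$. Base change of the equivariant formula $\HH(\R/\R_0)=f_*e_*\one$ then gives $\Hom(\one,\HH(\C/\C_0))=\HH^\otimes(\C/\C_0)$ equivariantly.
\end{proof}

\subsection{The cyclotomic structure}
For a category $\cQ$ enriched in pointed sets, the $\THH$ of the associated spectral category is $\Sigma^\infty B^\cy\cQ$, with Frobenius induced by repeating a cycle $p$ times. This is natural and compatible with smash products; see \cite{DGM} and \cite[\S IV.3]{NS}.

\begin{prop}\label{prop:cyc}
For every pre-log ring there is an equivalence of cyclotomic spectra $\THH(\Dl(A,P))\simeq\THH_c(A,P)$, natural for vertical maps.
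\end{prop}
\begin{proof}
We have $\THH(\Dl(A,P))=\THH(A)\otimes_{\THH(\Sph[P])}\THH(\Dl(\Sph[P],P))$. Indeed this base change formula holds for compactly generated linear categories, and passes to fibres. So it suffices to treat $A=\Sph[P]$, keeping track of the $\Sph[B^\cy P]$-module structure.

By \eqref{eq:forget}, $\Dp(\Sph[P],P)$ is the category of presheaves on the homotopy quotient $\cQ$ of $\Lambda_C$ by $G$. Explicitly, $\cQ$ has objects $x\in G_\qq$, and the arrows $x\to y$ are the $g\in G$ with $y+g-x\in C$. Addition makes $BP\to\cQ\to BG$ maps of commutative monoids in categories. Call an arrow \emph{interior} if $y+g-x\in C^\circ$. The interior arrows form a tensor ideal $\cQ^\circ$, and the bimodule $\Sph[\cQ^\circ]$ represents $I\otimes-$. So the pointed category $\overline\cQ=\cQ_+/\cQ^\circ_+$ represents the idempotent monad $(\one/I)\otimes-$. Hence, as cyclotomic modules,
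\[
\THH(\Dl(\Sph[P],P))=\mathrm{fib}\big(\THH(\cQ)\to\THH(\overline\cQ)\big)=\Sph[Z],
\]
where $Z\subset B^\cy\cQ$ consists of the cycles containing an interior arrow. The weight of a cycle is the sum of the elements $y+g-x$ over its arrows. So $\cQ\to BG$ induces a map $Z\to B^\circ P$, compatible with all the structure. We show that it is a stable equivalence.

Write an $n$-simplex of $B^\cy\cQ$ as
\[
x_0\xrightarrow{g_1}x_1\to\cdots\xrightarrow{g_n}x_n\xrightarrow{g_0}x_0 .
\]
Let $Z'\subset Z$ be the simplicial subset where $g_0$ is interior. The cofibre of $\Sph[Z']\to\THH(\cQ)$ is $\THH(\cQ;\overline\cQ)$. This equals $\THH(\overline\cQ)$, since $\overline\cQ\otimes_\cQ\overline\cQ=\overline\cQ$ stably. Thus $\Sph[Z']\simeq\Sph[Z]$.

Fix $w\in P^\circ$. The weight $w$ component of $B^\cy G$ is the nerve $BG$, with coordinates $g_1,\dots,g_n$. Pull $Z'_w$ back along $EG\to BG$. This amounts to choosing $h_0,\dots,h_n\in G$ with $g_i=h_i-h_{i-1}$. In the coordinates $y_i=x_i+h_i$, the conditions on a simplex become
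\[
y_0\le\dots\le y_n,\qquad w+y_0-y_n\in C^\circ .
\]
So the pullback is $EG\times Y(\Omega)$, with $\Omega=\{(x,y):w+x-y\in C^\circ\}$. It is nonempty, hence contractible by Lemma \ref{lm:convex}. Therefore $Z'_w\to BG$ is a weak equivalence.

Vertical maps preserve interior arrows, which gives naturality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 4]
The presheaf $V\mapsto\THH(\Dl(V))$ is a Zariski sheaf, because $\THH$ is localizing. On affines it commutes with \'etale extension of scalars, by base change for $\THH$. So it is an \'etale hypersheaf. For a chart $P$ of a small $V$, Proposition \ref{prop:cyc} and \eqref{eq:can} give cyclotomic maps
\[
\THH_c(\oo(V),P)\to\THH_c(\oo(V),M(V))\to\THH(\Dl(V)).
\]
The second is natural in $V$, and the composite is an equivalence. The first is an equivalence on stalks, by \eqref{eq:stalk} and Proposition \ref{prop:cyc}. So the second is a hypersheafification.
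\end{proof}

\begin{rmk}
Proposition \ref{prop:cyc} does not need finite generation. Let $A$ be a semistable algebra over the ring of integers of an algebraically closed $p$-adic field, with maximal ideal $\mathfrak m$ and chart $P=\nn^r\oplus_\nn\qq_{\ge0}$. Then $P^\circ=P+\qq_{>0}$, so
\[
\THH(\Dl(A,P))\simeq\mathfrak m\otimes\THH(A,P).
\]
Thus the category gives, up to almost isomorphism, the cyclotomic spectrum from which log prismatic cohomology is built in \cite{BLPO2}. A link of this kind with integral $p$-adic Hodge theory was proposed in \cite{V}.
\end{rmk}

\subsection{Characteristic zero}
\begin{proof}[Proof of Corollary \ref{charzero}]
By Theorem \ref{main} and base change along $\THH(k)\to k$, the two homology theories are computed, with their circle actions, by the $k$-linear versions of $\THH(A,P)$ and $\THH_c(A,P)$. An $n$-chain of weight $w$ in either determines a Hochschild chain $a_0t^{g_0}\otimes\dots\otimes a_nt^{g_n}$ on $U$, with $a_i\in A$. The usual HKR map sends it to
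\[
\tfrac1{n!}\,a_0t^{g_0}\,d(a_1t^{g_1})\cdots d(a_nt^{g_n})\in t^w\Omega^n_{\log}.
\]
Taking $P=M(V)$, we get natural maps of mixed complexes to $\bigoplus_q\Omega^q_{\log}[q]$ and to $\bigoplus_q\J\Omega^q_{\log}[q]$, with mixed differential $d$.

Locally $X$ is \'etale over some $\Spec k[P]$, so by \'etale base change we may check that these are equivalences for $A=k[P]$. There they are the summands of weights $P$ and $P^\circ$ of the HKR equivalence for $k[G]$. The first map is $\oo_X$-linear, so Theorem \ref{main}(2) gives the formula for $\HH^*$. Finally, $\Omega^\bullet_{\log}$ computes $H^*_{dR}(U)$ by the classical comparison theorem. For proper $X$, its Serre dual $\J\Omega^\bullet_{\log}$ computes $H^*_{dR,c}(U)$.
\end{proof}

\section{Correspondences on the interior}
In this section log schemes are separated and log regular, and carry a section $u\in\Gamma(W,\overline M)$ which is an order unit at every point. Then $I=\colim_n\oo(-u/n)$ globally. Such a section passes to log blow-ups by pullback, and to fibre products by taking the sum.

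The basic example is an \emph{snc pair}: a regular scheme with a strict normal crossings divisor $D_1+\dots+D_r$, and $u=\sum D_i$. Every log regular scheme has a log blow-up which is an snc pair \cite[\S5]{N}. By Proposition \ref{prop:blowup}, passing to it does not change $\Dl$.

For an snc pair, $\Dp(W)=D(W)\otimes_{\A_{\nn^r}}\A_{\qq_{\ge0}^r}$ is the colimit of the derived categories of the finite root stacks $W_n$. These are regular, with flat transition maps. So the compact objects of $\Dp(W)$ are the pullbacks of bounded coherent complexes on the $W_n$. They are bounded and stable under truncation for the standard $t$-structure. The functor $I\otimes-$ is $t$-exact, so $\Dl(W)$ is also stable under truncation.

\subsection{Compact morphisms}
For a filtered system $T=(T_i)$ in $\Dl(W)$, let $\Err_T(E)$ be the cone of
\[
\colim\Hom(E,T_i)\to\Hom(E,\colim T_i).
\]
A morphism in $\Dl(W)$ is \emph{compact} if it induces zero on $\pi_*\Err_T$ for every $T$; compare \cite{E}. This condition is intrinsic to $\Dl(W)$. It holds exactly when the morphism factors through a compact object of $\Dp(W)$. Indeed, $\Err_T$ vanishes on compact objects. Conversely, write the target as a filtered colimit of compact objects $F_i$ and take $T_i=I\otimes F_i$.

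\begin{defi}
For $v\in\Gamma(W,\overline M)$, let $\cP_v(W)\subset\Dl(W)$ consist of the objects $E$ such that $t^{v/n}\colon E(-v/n)\to E$ is compact for all $n$.
\end{defi}

This subcategory is closed under shifts and twists. It is closed under cones, by the long exact sequence for $\Err_T$ and the factorization $t^{v/n}=t^{v/2n}t^{v/2n}$. For an snc pair it is closed under truncations. If $F$ is compact, then $I\otimes F\in\cP_u(W)$, since $t^{u/n}$ on it factors through $F(-u/n)$.

Every $E\in\Dl(W)$ equals $\colim_mE(-v/m)$, for any $v$. Hence:
\begin{equation}\label{eq:slack}
\text{any map $F\to E$ with $F$ compact factors through some }t^{v/m}\colon F\to F(v/m).
\end{equation}

\begin{lm}\label{lm:proper}
If $g\colon W'\to W$ is proper, then $g_!$ preserves compact morphisms. In particular it maps $\cP_{g^*v}(W')$ to $\cP_v(W)$.
\end{lm}
\begin{proof}
After log blow-ups, both schemes are snc pairs. By \eqref{eq:slack}, a compact morphism factors through $t^{g^*u/n}\colon F(-g^*u/n)\to F$ for some $n$ and some compact $F$. So it suffices to factor $t^{u/n}$ on $E=g_*F$ through a compact object.

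The object $E$ is the system of complexes $E_a=\pi_*E(a)$ on $W$, for $a\in\qq^r$. Each $E_a$ is the direct image of a bounded coherent complex on $W'$, hence is bounded coherent. Let $\pi_n$ be the projection from the infinite root stack to $W_n$. Up to twists by line bundles on $W$, only finitely many $E_a$ occur in $\pi_{n*}E$. So $\pi_{n*}E$ is bounded coherent and $\pi_n^*\pi_{n*}E$ is compact. Its component at $a$ is $E_{\lfloor na\rfloor/n}$. The inequalities
\[
a-u/n\le\lfloor na\rfloor/n\le a
\]
between $\zz^r$-equivariant monotone self-maps of $\qq^r$ give the factorization $E(-u/n)\to\pi_n^*\pi_{n*}E\to E$.
\end{proof}

\subsection{Computation of $K_0(\cP_v)$}
Let $W^v\supset U_W$ be the open set on which $t^v$ is invertible. Let $\Perf_v(U_W)$ be the category of perfect complexes on $U_W$ whose support is closed in $W^v$.

\begin{prop}\label{prop:K0}
Restriction induces an isomorphism $K_0(\cP_v(W))\cong K_0(\Perf_v(U_W))$.
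\end{prop}
\begin{proof}
Neither side changes under log blow-ups, so let $W$ be an snc pair.

\emph{Step 1: restriction.} Let $E\in\cP_v$. On $W^v$ the map $t^v$ is invertible, so $E|_{W^v}$ is compact. By \eqref{eq:slack}, its identity factors through some $t^{u/m}$. This map is zero on the fibres at boundary points, so these fibres vanish. Thus $E|_{W^v}$ is a perfect complex with closed support contained in $U_W$.

\emph{Step 2: every $\mathcal F\in\Perf_v(U_W)$ extends to $\cP_v$.} Let $Z$ be its support and $\overline Z\subset W$ the reduced closure. On $\overline Z$ the section $t^v$ vanishes wherever $t^u$ does. So locally on $\overline Z$ we have $t^{Nv}=ht^u$, for a uniform $N$. Choose an snc log blow-up $W'$ on which $u$ and $Nv$ are comparable at every point, and let $Z'$ be the reduced closure of $Z$ there.

We claim that $Z'$ lies in the open set $O$ where $u\le Nv$. Otherwise, at some point of $Z'$ we have $t^u=ct^{Nv}$ with $c$ a nonunit. Then $(1-hc)t^{Nv}=0$ on $Z'$, so $t^{Nv}$ vanishes on $Z'$ near that point. This contradicts the density of $Z$.

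Extend $\mathcal F$ to a bounded coherent complex $\mathcal F'$ on $W'$ supported on $Z'$. Maps between twists of $\pi^a\mathcal F'$ can be computed on $O$. So on this object $t^{v/n}$ factors through the compact morphism $t^{u/Nn}$. Hence $\pi^a\mathcal F'\in\cP_v$.

\emph{Step 3: if $E\in\cP_v$ vanishes on $U_W$, then $[E]=0$.} Call a countable family in $\cP_v$ \emph{null} if each $t^{v/m}$ is zero on all but finitely many of its members. The direct sum of a null family lies in $\cP_v$.

By Step 1, $E$ vanishes on $W^v$, that is, $\colim_NE(Nv)=0$. As $t^v$ is compact, $t^{Nv}$ is zero on $E$ for some integer $N$. Each $t^{v/m}$ on $E$ factors through a bounded object. So the families $(\tau_{\ge j}E)_{j\ge0}$, $(\tau_{\le j}E)_{j<0}$ and $(H_j[j])_{j\in\zz}$ are null, where $H_j=\pi_jE$. Sum the triangles $\tau_{\ge j+1}E\to\tau_{\ge j}E\to H_j[j]$ over $j\ge0$ and cancel the class of $\bigoplus_{j\ge1}\tau_{\ge j}E$. This gives $[\tau_{\ge0}E]=[\bigoplus_{j\ge0}H_j[j]]$. The negative part is treated in the same way, so
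\[
[E]=\Big[\bigoplus_jH_j[j]\Big].
\]

For rational $0\le a\le b$, let $H_j^{a,b}=t^{av}H_j/t^{bv}H_j$, where $t^{av}H_j$ is the image of $H_j(-av)\to H_j$. This object lies in $\cP_v$, which is closed under cones and truncations. It is killed by $t^{(b-a)v}$ and by every power of $t^v$ that kills $H_j$. Put
\[
E_k=\bigoplus_j\ \bigoplus_{0\le i<2^kN}H_j^{\,i/2^k,\,(i+1)/2^k}[j],\qquad k\ge0 .
\]
The summands, for all $k,j,i$ together, form a null family. The finite filtration by integer powers of $t^v$ gives $[E]=[E_0]$. Halving each interval gives a triangle $E_k'\to E_k\to E_k''$ with $E_k'\oplus E_k''=E_{k+1}$. Summing these triangles, we get
\[
\Big[\bigoplus_{k\ge0}E_k\Big]=\Big[\bigoplus_{k\ge1}E_k\Big].
\]
Hence $[E_0]=0$.

\emph{Step 4: the inverse map.} By Step 3, twisting by $\oo(v)$ does not change classes. Let $E,E'\in\cP_v$, and let $\phi$ be a map between their restrictions to $U_W$. By Step 1, $\phi$ is a map on $W^v$, that is, a map $E\to\colim_NE'(Nv)$. As $t^v$ is compact, $\phi$ extends to a map $E(-v)\to E'(Nv)$ for some $N$. The cone of this map extends the cone of $\phi$ and has class $[E']-[E]$. If $\phi$ is an isomorphism, that class is zero by Step 3. So sending $\mathcal F$ to the class of any extension is well defined and additive on triangles. It is inverse to restriction.
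\end{proof}

\subsection{Kernels}
\begin{proof}[Proof of Theorem \ref{interior}]
Replace $S$, and then each object of $\Corr_S$, by snc log blow-ups. This changes neither the categories nor the interiors. All products below are over $S$. Let $p,q$ be the projections of $X\times Y$ and put $\mathcal K(X,Y)=\cP_{u_X}(X\times Y)$. The open set $(X\times Y)^{u_X}=p^{-1}(U_X)$ is proper over $U_X$. So Proposition \ref{prop:K0} gives
\begin{equation}\label{eq:corr}
K_0(\mathcal K(X,Y))\cong\Corr_S(X,Y).
\end{equation}
For $E\in\mathcal K(X,Y)$ define the $\Dl(S)$-linear functor
\[
\Phi_E\colon\Dl(X)\to\Dl(Y),\qquad \Phi_E(F)=q_!(p^*F\otimes E).
\]

\emph{The functor $\Phi_E$ is strongly continuous.} The same formula defines a functor on $\Dp(X)$. If $\Psi$ is its right adjoint, then the right adjoint of $\Phi_E$ is $I\otimes\Psi$. For a filtered system $T$, let $N$ be the cone of $\colim\Psi T_i\to\Psi\colim T_i$. For compact $F$ we have $\Hom(F,N)=\Err_T(\Phi_EF)$. The map $t^{u_X/n}$ is compact on $p^*F\otimes E$, so its direct image is compact by Lemma \ref{lm:proper}. Hence the transition maps in
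\[
\Hom(F,I\otimes N)=\colim_n\Hom(F(u_X/2^n),N)
\]
are zero on homotopy groups, and $I\otimes N=0$. The right adjoint is linear, since $\Dp(S)$ is rigid.

\emph{Identities.} The diagonal $\Delta\colon X\to X\times X$ is proper and $\one\in\cP_{u_X}(X)$. So $\Delta_!\one\in\mathcal K(X,X)$ by Lemma \ref{lm:proper}. It restricts to the structure sheaf of the diagonal of $U_X$, and $\Phi_{\Delta_!\one}=\mathrm{id}$ by the projection formula.

\emph{Composition.} Let $E\in\mathcal K(X,Y)$ and $E'\in\mathcal K(Y,Z)$. Pull them back to $\Dp(X\times Y\times Z)$. Their tensor product is almost local, because $u_X+u_Y+u_Z$ is an order unit. By Proposition \ref{prop:kunneth} and the projection formula,
\[
\Phi_{E'}\Phi_E=\Phi_{E'*E},\qquad E'*E=p_{XZ!}(E\otimes E').
\]
We check that $E'*E\in\mathcal K(X,Z)$. The map $t^{u_X/n}$ on $E$ factors through a compact $F$, and by \eqref{eq:slack} through some $t^{u_Y/m}\colon F\to F(u_Y/m)$. The map $t^{u_Y/m}$ on $E'$ factors through a compact $F'$. Hence $t^{u_X/n}$ on $E\otimes E'$ factors through the compact object $F(u_Y/m)\otimes F'$. Now apply Lemma \ref{lm:proper}. By Step 1 of Proposition \ref{prop:K0}, over $U_X$ the kernel $E$ is supported over $U_Y$. So $E'*E$ restricts to the usual convolution on the interiors.

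Since $E\mapsto\Phi_E$ is exact, $[E]\mapsto\mathbb E(\Phi_E)$ is a homomorphism on $K_0(\mathcal K(X,Y))$. Through \eqref{eq:corr}, it respects identities and composition. This is the required functor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dvr}]
The schemes $X$ and $Y$ are log smooth and vertical over $S$, and their interiors are the smooth proper generic fibres. A dg equivalence and its inverse are given by perfect kernels whose convolutions are the diagonals \cite{T}. The support condition is automatic, so $X\cong Y$ in $\Corr_S$. Apply Theorem \ref{interior} to
\[
\mathbb E(\C)=\Hom\big(\one,\HH(\C/\Dl(S))\big),
\]
viewed as a complex of $R$-modules with circle action. This invariant is additive because traces are localizing \cite{HSS}. Its values are given by Theorem \ref{main}(3).
\end{proof}

\end{document}
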